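\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Zint}{\mathbb{Z}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{thm}[prop]{\bf Theorem}
\newtheorem{lemma}[prop]{\bf Lemma}
\newenvironment{rmk}{\par\medskip\noindent{\bf Remark}\hskip 5pt}{\hfill{$\Box$}\par\medskip}

\begin{document}

\title[perturbation of Calogero-Moser-Sutherland system by majorants]
{The perturbation of the quantum Calogero-Moser-Sutherland system by the method of majorants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Komori and Takemura proved that the perturbation series for the joint eigenfunctions of the elliptic Calogero-Moser model of type $A_{N-1}$ converge to holomorphic functions when the coupling constant is greater than one.

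We give a short proof of this theorem. The Fourier coefficients are computed by a recursion on the dominant weights, and one quadratic inequality bounds their weighted sum. The proof needs neither spectral theory nor formulae for the Jack polynomials, and it applies to every complex coupling constant which is not a negative rational number.
\end{abstract}

\maketitle

\section{Introduction}

The elliptic Calogero-Moser model (\cite{OP}) describes $N\geq 2$ particles on a circle with the Hamiltonian
\begin{equation}
\label{Ham}
\mathcal{H}:=-\frac12\sum_{i=1}^N\frac{\partial^2}{\partial x_i^2}
+\beta(\beta-1)\sum_{1\leq i<j\leq N}\wp(x_i-x_j).
\end{equation}
Here $\wp$ has the periods $2\pi$ and $2\pi\tau$, and we put $p=\exp(2\pi\sqrt{-1}\tau)$. The operator $\mathcal{H}$ belongs to a commuting family generated by differential operators of orders $1,\dots,N$.

At $p=0$ this family is diagonalized by the Jack polynomials, also called the $A_{N-1}$-Jacobi polynomials. Each of them is the first term of a joint eigenfunction which is a formal power series in $p$. The main theorem of Komori and Takemura (\cite[Theorem 4.9]{KT}) says that, for $\beta>1$, this series and its eigenvalues converge for small $p$, and that the sum is holomorphic in $(x_1,\dots,x_N)$ near the real domain.

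Their proof starts from the spectral projections given by the Kato-Rellich theory in the $L^2$-space. The matrix elements of the resolvent are estimated by the Pieri formula and a majorant. The Jack polynomials are estimated in the complex domain by the Cauchy formula, the norm formula and the positivity of their coefficients. Finally the higher operators are shown to be symmetric, by a classification theorem for commuting operators and a continuation in $\beta$, and they are diagonalized on the range of each projection. Takemura treated the $BC_1$ model along similar lines (\cite{Tak}). A remark in \cite{KT}, attributed to Oshima, outlines another way to the analyticity in $x$ of the $L^2$-eigenfunctions, through elliptic regularity and regular singularities.

Langmann studied explicit series for the eigenfunctions of $\mathcal{H}$, and proved their convergence in special cases where the small denominators can be controlled (\cite{Lang}). The work closest to ours is that of Langmann, Noumi and Shiraishi on the elliptic Ruijsenaars difference operators (\cite{LNS}). They regard a direct estimate of the symmetric eigenfunctions as technically demanding, and proceed in two steps. They first prove by majorants that the asymptotically free series, which are of Harish-Chandra type, converge deep inside a Weyl chamber. Then they reach the real domain by an integral transform. Their genericity condition excludes the parameters which correspond to integral $\beta$. See \cite{HL} for a survey of these methods.

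In this article we estimate the symmetric series directly. The result is Theorem \ref{main}. It contains the theorem of Komori and Takemura, and extends the convergence to all $\beta\in\Cplx\setminus\Rat_{<0}$.

The idea is to solve the eigenvalue equations only at the dominant weights, and to define the other Fourier coefficients by symmetry. At a dominant weight, one of the commuting operators always supplies a large denominator. In a norm adapted to the Weyl chamber the dominant monomial is the largest in its orbit, so the symmetrization costs only a factor $N!$. This factor is harmless, because the perturbation is arbitrarily small deep inside the chamber. The symmetry then carries the convergence from the chamber to the real domain.

Several ingredients are borrowed. The variables \eqref{tvar}, the normalization of the series, and the use of majorants for a nonlinear recursion are found in \cite{LNS}. The higher operators are used to remove degeneracy in both \cite{KT} and \cite{LNS}. At $p=0$ our recursion is essentially Sutherland's triangular algorithm (\cite{Su}). Our contribution is to place the symmetrization inside the majorant, which makes both the spectral theory and the integral transform unnecessary.

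The proof occupies sections \ref{sec:op}--\ref{sec:an}. The only substantial result which it quotes is the commutativity of the operators (\cite{Has}), which is quoted in \cite{KT} as well. Section \ref{sec:L2} is a supplement, where we identify our functions with the eigenfunctions in the $L^2$-space.

\section{Commuting operators and Jacobi polynomials} \label{sec:op}

\subsection{The formal eigenvalue problem}
Let $(\cdot|\cdot)$ and $|\cdot|$ be the standard inner product and norm of $\Rea^N$, and let the symmetric group $W$ permute the coordinates. We set
\[
P:=\Bigl\{\mu\in\Rea^N \Bigm| \sum_j\mu_j=0,\ \mu_i-\mu_j\in\Zint\Bigr\},\qquad
P_+:=\{\mu\in P\mid \mu_1\geq\dots\geq\mu_N\}.
\]
Let $\alpha_j=(0,\dots,1,-1,\dots,0)$ $(1\leq j<N)$ be the simple roots, $Q_+=\sum_j\Zint_{\geq0}\alpha_j$, and $\rho=\frac12(N-1,N-3,\dots,1-N)$, so that $(\alpha_j|\rho)=1$. Recall that
\begin{equation}
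\label{dom}
\mu-w\mu\in Q_+,\qquad \mu\in\sum_j\Rea_{\geq0}\alpha_j\qquad(\mu\in P_+,\ w\in W).
\end{equation}

We write $z_j=e^{\sqrt{-1}x_j}$, $z^\mu=e^{\sqrt{-1}(\mu|x)}$, $D_j=z_j\partial/\partial z_j$, and $D_I=\prod_{j\in I}D_j$ for $I\subset\{1,\dots,N\}$. The span of the $z^\mu$ $(\mu\in P)$ is denoted by $\Cplx[P]$. The ring $\cA:=\Cplx[P]^W$ has the basis $m_\mu:=\sum_{\nu\in W\mu}z^\nu$ $(\mu\in P_+)$. Put
\[
\delta:=z^\rho\prod_{i<j}(1-z_j/z_i),\qquad
g:=\prod_{i\neq j}\prod_{n\geq1}(1-p^nz_i/z_j),\qquad \Theta:=\delta g.
\]
Thus $\delta$ is the Weyl denominator, and $\delta\cA$ is the space of skew-symmetric elements of $\Cplx[P]$. The functions $g^{\pm\beta}=\exp(\pm\beta\log g)$ are holomorphic where all $|pz_i/z_j|<1$, and their Taylor series lie in $1+p\cA[[p]]$.

Hasegawa proved (\cite[section 5.3]{Has}) that, for every $\beta$, the differential operators
\begin{equation}
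\label{Lk}
L_k:=\sum_{|I|=k}\sum_{J\subset I}\beta^{|J|}\,\frac{D_J\Theta}{\Theta}\,D_{I\setminus J}
\qquad(1\leq k\leq N)
\end{equation}
commute with each other. The operators considered in \cite{KT} are
\begin{equation}
\label{Hk}
H^{(k)}(p)=(\sqrt{-1})^k\,g^{\beta}L_k\,g^{-\beta},\qquad T(p)=\Delta^{-1}\mathcal{H}\Delta,
\end{equation}
where $\Delta=\prod_{i<j}|\sin((x_i-x_j)/2)|^\beta$. On functions of the differences $x_i-x_j$, the operators $T(p)$ and $H^{(2)}(p)$ differ by a scalar (see the appendix).

A \emph{formal joint eigenfunction} is a non-zero series $v\in\cA[[p]]$ such that
\begin{equation}
\label{eig}
H^{(k)}(p)v=E^{(k)}(p)v\qquad(1\leq k\leq N)
\end{equation}
holds to all orders in $p$, for some $E^{(k)}(p)\in\Cplx[[p]]$.

For $\beta>0$, the Jacobi polynomial $J_\lambda$ $(\lambda\in P_+)$ is the unique eigenfunction of $T(0)$ of the form
\begin{equation}
\label{tri}
m_\lambda+\sum_{\mu\in P_+,\ \lambda-\mu\in Q_+\setminus\{0\}}u_{\lambda\mu}m_\mu.
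\end{equation}
Let $\Tor$ be the torus $\sum_j\Rea\alpha_j/\sum_j2\pi\Zint\alpha_j$ with its normalized Haar measure $dx$. Let $(f_1,f_2)_\Delta=\int_\Tor\overline{f_1}f_2\Delta^2dx$ and $\tilde J_\lambda=(J_\lambda,J_\lambda)_\Delta^{-1/2}J_\lambda$. The \emph{perturbation series} of \cite[section 4.3]{KT} is the formal joint eigenfunction $v_\lambda$ with real coefficients such that
\begin{equation}
\label{normal}
v_\lambda=\tilde J_\lambda+O(p),\qquad (v_\lambda,v_\lambda)_\Delta=1\quad\text{in }\Rea[[p]].
\end{equation}
Its existence and uniqueness will come out of our proof.

\subsection{Expansion in a Weyl chamber}
From now on we fix $\beta\in\Cplx\setminus\Rat_{<0}$ and $\lambda\in P_+$. We introduce the variables
\begin{equation}
\label{tvar}
t_j:=z_{j+1}/z_j\quad(1\leq j<N),\qquad t_N:=pz_1/z_N,
\end{equation}
whose product is $p$, and the space $\cF:=z^\lambda\Cplx[[t_1,\dots,t_N]]$. A monomial $z^\lambda t_1^{a_1}\cdots t_N^{a_N}$ can be written as $z^\mu p^n$, and the pair $(\mu,n)$ determines the exponents $a_j$. Its \emph{degree} is
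\begin{equation}
\label{deg}
a_1+\dots+a_N=(\lambda-\mu|\rho)+Nn.
\end{equation}
The coefficient of $z^\mu p^n$ in $f\in\cF$ is denoted by $[f]_{\mu,n}$; it is zero if $z^\mu p^n\notin\cF$. Let $\cF^W$ be the space of $f\in\cF$ with $[f]_{w\mu,n}=[f]_{\mu,n}$ for all $w,\mu,n$. The following consequence of \eqref{dom} is used repeatedly.
\begin{itemize}
\item[($*$)] If $\mu\in P_+$ and $z^\mu p^n\in\cF$, then $m_\mu p^n\in\cF^W$, and all its other monomials have higher degree than $z^\mu p^n$.
\end{itemize}
By \eqref{dom}, for each $n$ the number \eqref{deg} is non-negative for only finitely many $\mu\in P_+$. Hence $\cF^W\subset\cA[[p]]$.

Let $\mathfrak{m}$ be the set of convergent power series in $t_1,\dots,t_N$ without constant term. Let $h_k(\mu)$ be the $k$-th elementary symmetric function of the coordinates of $\mu+\beta\rho$.

\begin{lemma} \label{lem:op}
There are $b_{k,I}\in\mathfrak{m}$ such that
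\begin{equation}
\label{Vk}
L_k=h_k(D_1,\dots,D_N)+V_k,\qquad V_kf=\sum_{|I|<k}D_I(b_{k,I}f).
\end{equation}
In particular the $L_k$ act on $\cF$ as commuting $\Cplx[[p]]$-linear operators, and $V_k$ raises the degree. They also act on $\cA[[p]]$ by expansion in $p$. The two actions agree on $\cF^W$ and preserve it.
\end{lemma}
\begin{proof}
Each of $z_j/z_i$ $(i<j)$ and $p^nz_i/z_j$ $(n\geq1)$ is a monomial in $t_1,\dots,t_N$ of positive degree, so $\Theta\in z^\rho(1+\mathfrak{m})$. On series in these variables $D_j$ is a linear combination of the $t_i\partial/\partial t_i$, so it preserves $\mathfrak{m}$. Therefore $D_J\Theta/\Theta\in\prod_{j\in J}\rho_j+\mathfrak{m}$. In \eqref{Lk} the constant terms add up to $\sum_{|I|=k}\prod_{j\in I}(D_j+\beta\rho_j)$. The remaining terms have $J\neq\emptyset$, and we move their derivatives to the left by $bD_jf=D_j(bf)-(D_jb)f$. This gives \eqref{Vk}.

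For $f\in\cA[[p]]$ we have
\[
\delta\,L_kf=g^{-1}\sum_{|I|=k}\sum_{J\subset I}\beta^{|J|}(D_J\Theta)(D_{I\setminus J}f).
\]
The right hand side is a skew-symmetric element of $\Cplx[P][[p]]$, so it equals $\delta u$ with $u\in\cA[[p]]$. Thus $L_kf=u$. If $f\in\cF^W$, the same identity holds for the action on $\cF$. We may again cancel $\delta$ at each order in $p$, since $z^{-\rho}\delta$ is invertible in $\Cplx[[t_1,\dots,t_{N-1}]]$.
\end{proof}

\begin{lemma} \label{lem:den}
There are a constant $K$ and an index $k(\mu)$ for each $\mu\in P_+\setminus\{\lambda\}$ such that
\begin{equation}
\label{den}
(1+|\mu|)^{k}\leq K\,|h_k(\mu)-h_k(\lambda)|\qquad\text{for }k=k(\mu).
\end{equation}
\end{lemma}
\begin{proof}
Since $h_2(\mu)=-\frac12\sum_j(\mu_j+\beta\rho_j)^2=-\frac12|\mu|^2+O(1+|\mu|)$, we can take $k(\mu)=2$ for all but finitely many $\mu$. For the others it suffices to find $k$ with $h_k(\mu)\neq h_k(\lambda)$. If there is none, then $\mu+\beta\rho=w(\lambda+\beta\rho)$ for some $w\neq1$. From $\beta(\rho-w\rho)=w\lambda-\mu$ we see that $\beta$ is rational, hence $\beta\geq0$. Then $\mu+\beta\rho$ and $\lambda+\beta\rho$ both have non-increasing coordinates, so they are equal. This contradicts $\mu\neq\lambda$.
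\end{proof}

\section{Perturbation} \label{sec:pert}

Consider the following equation for $\psi\in\cF$:
\begin{gather}
\label{rec}
\psi=m_\lambda+\sum_{\mu\in P_+\setminus\{\lambda\}}\ \sum_{n\geq0}
\frac{[\varepsilon_{k(\mu)}\psi-V_{k(\mu)}\psi]_{\mu,n}}{h_{k(\mu)}(\mu)-h_{k(\mu)}(\lambda)}\,m_\mu p^n,\\
\label{eps}
\text{where}\quad\varepsilon_k:=\sum_{n\geq1}[V_k\psi]_{\lambda,n}\,p^n.
\end{gather}
By ($*$), the right hand side of \eqref{rec} lies in $\cF^W$. Its terms of degree at most $d$ involve only the terms of $\psi$ of degree less than $d$, by ($*$) again and because $V_k$ and $\varepsilon_k$ raise the degree. By induction on the degree, \eqref{rec} has a unique solution $\psi=\psi_\lambda\in\cF^W$. We set $E_{k,\lambda}:=h_k(\lambda)+\varepsilon_k$.

The recursion uses only one operator at each weight. The commutativity supplies the remaining equations.

\begin{prop} \label{prop:formal}
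We have $L_k\psi_\lambda=E_{k,\lambda}\psi_\lambda$ for $1\leq k\leq N$.
\end{prop}
\begin{proof}
Put $R_k:=(L_k-E_{k,\lambda})\psi$. It lies in $\cF^W$ by Lemma \ref{lem:op}, and
\[
[R_k]_{\mu,n}=(h_k(\mu)-h_k(\lambda))[\psi]_{\mu,n}+[V_k\psi-\varepsilon_k\psi]_{\mu,n}.
\]
Since $\sum_n[\psi]_{\lambda,n}p^n=1$, the definition \eqref{eps} gives $[R_k]_{\lambda,n}=0$ for all $k$ and $n$. The equation \eqref{rec} gives $[R_{k(\mu)}]_{\mu,n}=0$ for $\mu\in P_+\setminus\{\lambda\}$.

Suppose that the $R_k$ are not all zero. Among the monomials occurring in $R_1,\dots,R_N$ choose $z^\mu p^n$ of least degree, say with $[R_j]_{\mu,n}\neq0$. Then $\mu\in P_+$ by ($*$), and $\mu\neq\lambda$. Let $k=k(\mu)$. By the commutativity, $(L_k-E_{k,\lambda})R_j=(L_j-E_{j,\lambda})R_k$. The operators which raise the degree do not contribute to the coefficient of $z^\mu p^n$ in this identity, so
\[
(h_k(\mu)-h_k(\lambda))[R_j]_{\mu,n}=(h_j(\mu)-h_j(\lambda))[R_k]_{\mu,n}=0.
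\]
This contradicts \eqref{den}.
\end{proof}

By \eqref{Hk}, the series $\varphi_\lambda:=g^\beta\psi_\lambda$ is a formal joint eigenfunction with the eigenvalues $E^{(k)}_\lambda(p):=(\sqrt{-1})^kE_{k,\lambda}$. Its term of order $p^0$ is an eigenfunction of $T(0)$ of the form \eqref{tri}. For $\beta>0$ this term is therefore $J_\lambda$, and we denote it by $J_\lambda$ for the other $\beta$ as well.

\begin{prop} \label{prop:uniq}
Every formal joint eigenfunction $v$ equals $a(p)\varphi_\mu$ for some $\mu\in P_+$ and $a(p)\in\Cplx[[p]]$.
\end{prop}
\begin{proof}
By \eqref{tri} the $J_\mu$ form a basis of $\cA$. Working order by order in $p$, we get a unique expansion $v=\sum_\mu a_\mu(p)\varphi_\mu$ in which each power of $p$ occurs in only finitely many $a_\mu$. Then \eqref{eig} reads $a_\mu\cdot(E^{(k)}_\mu-E^{(k)})=0$. If $a_\mu\neq0$, it follows that $(\sqrt{-1})^kh_k(\mu)=E^{(k)}(0)$ for all $k$. By Lemma \ref{lem:den} this holds for at most one $\mu$.
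\end{proof}

\section{Analyticity of the joint eigenfunctions} \label{sec:an}

For $0<s<1$ we set
\[
B_s:=\{(x,p)\in\Cplx^N\times\Cplx\ \mid\ |p|<s^N,\ |\im(x_i-x_j)|<\log(1/s)\text{ for all }i,j\}.
\]

\begin{prop} \label{prop:conv}
For all sufficiently small $s$, the series $\varepsilon_k$ converge for $|p|<s^N$, and the series $\psi_\lambda=\sum_{\mu\in P_+}\sum_n[\psi_\lambda]_{\mu,n}m_\mu p^n$ converges absolutely and uniformly on $B_s$ to a bounded holomorphic function.
\end{prop}
\begin{proof}
For $f$ in $\cF$ or in $\Cplx[[t_1,\dots,t_N]]$, and $0\leq d\leq\infty$, let $\|f\|_d$ be the sum of $|\text{coefficient}|\cdot s^{\text{degree}}$ over the monomials of degree at most $d$. If $b\in\Cplx[[t_1,\dots,t_N]]$ has no constant term, then $\|bf\|_d\leq\|b\|_d\|f\|_{d-1}$ for $d\geq1$. Put
\[
S_d:=\|\psi\|_d,\qquad \eta:=\sum_{k,I}\|b_{k,I}\|_\infty,\qquad M:=(1+|\lambda|)^N.
\]
Since $b_{k,I}\in\mathfrak{m}$, we have $\eta\to0$ as $s\to0$.

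The operator $D_I$ multiplies $z^\mu p^n$ by $\prod_{j\in I}\mu_j$, so \eqref{Vk} gives
\begin{equation}
\label{Vest}
|[V_k\psi]_{\mu,n}|\leq(1+|\mu|)^k\sum_I|[b_{k,I}\psi]_{\mu,n}|.
\end{equation}
Taking $\mu=\lambda$, we obtain
\begin{equation}
\label{epsest}
\sum_k\|\varepsilon_k\|_d\leq M\eta S_{d-1}.
\end{equation}
By ($*$) and $s<1$, we have $\|m_\mu p^n\|_d\leq N!\,\|z^\mu p^n\|_d$ for the dominant monomials in \eqref{rec}. Hence \eqref{rec}, \eqref{den}, \eqref{Vest} and \eqref{epsest} yield
\begin{align}
S_d&\leq N!\Bigl(1+K\sum_{k,I}\|b_{k,I}\psi\|_d+K\sum_k\|\varepsilon_k\psi\|_d\Bigr)\notag\\
&\leq N!\bigl(1+K\eta\,(S_{d-1}+MS_{d-1}^2)\bigr).\label{quad}
\end{align}
Put $S:=2\cdot N!$, and let $s$ be so small that $K\eta(S+MS^2)\leq1$. Since $S_0=1$, the inequality \eqref{quad} gives $S_d\leq S$ for all $d$ by induction. Thus $\|\psi\|_\infty\leq S$. By \eqref{epsest}, the $\varepsilon_k$ converge for $|p|<s^N$.

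Now let $(x,p)\in B_s$, $\mu\in P_+$, and $y=-\im x$, so that $|z^\nu|=e^{(\nu|y)}$. To estimate the symmetric function $m_\mu$ we may assume $y_1\geq\dots\geq y_N$. Then $0\leq(\alpha_j|y)\leq(\alpha_j|\rho)\log(1/s)$, and \eqref{dom} gives $(w\mu|y)\leq(\mu|y)\leq(\mu|\rho)\log(1/s)$ for all $w\in W$. Therefore
\[
|m_\mu p^n|\leq N!\,s^{Nn-(\mu|\rho)}\qquad\text{on }B_s.
\]
By \eqref{deg}, the series $\psi_\lambda$ is dominated on $B_s$ by a series of constants whose sum is at most $N!\,s^{-(\lambda|\rho)}S$.
\end{proof}

We can now state and prove the main result. Part (2) with $\beta>1$ contains \cite[Theorem 4.9]{KT}.

\begin{thm} \label{main}
Let $N\geq2$, $\beta\in\Cplx\setminus\Rat_{<0}$, $\lambda\in P_+$ and $r>0$. There is $p_0>0$ with the following properties.

{\rm(1)} The series $\varphi_\lambda$ is the only formal joint eigenfunction of the form $J_\lambda+O(p)$, up to a factor in $1+p\Cplx[[p]]$. It converges uniformly to a holomorphic function on
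\begin{equation}
\label{domain}
\{(x,p)\in\Cplx^N\times\Cplx\ \mid\ |\im x_j|<r\ (1\leq j\leq N),\ |p|<p_0\}.
\end{equation}
The eigenvalues $E^{(k)}_\lambda(p)$ converge for $|p|<p_0$, and the sums satisfy \eqref{eig}.

{\rm(2)} If $\beta>0$, the perturbation series $v_\lambda$ normalized by \eqref{normal} exists and is unique. It converges uniformly on \eqref{domain} to a holomorphic joint eigenfunction of $H^{(1)}(p),\dots,H^{(N)}(p)$, with the holomorphic eigenvalues $E^{(k)}_\lambda(p)$.
\end{thm}
\begin{proof}
(1) The uniqueness follows from Proposition \ref{prop:uniq}. Take $s<e^{-2r}$ as in Proposition \ref{prop:conv}, and $p_0<s^N$. On $B_s$ we have $|pz_i/z_j|<s^{N-1}$, so $g^\beta$ and $\varphi_\lambda$ are bounded and holomorphic there. By Cauchy's inequalities the Taylor series of $\varphi_\lambda$ in $p$ converges uniformly on \eqref{domain}. The function $\Theta\cdot(L_k-E_{k,\lambda})\psi_\lambda$ is holomorphic on $B_s$, and its Taylor series in $p$ vanishes by Proposition \ref{prop:formal}. Hence it is zero, which gives \eqref{eig}.

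(2) For real $\beta$ the recursion \eqref{rec} has real coefficients, and so has $\varphi_\lambda$. The formal series $(\varphi_\lambda,\varphi_\lambda)_\Delta$ is therefore the Taylor series of
\[
G(p):=\int_\Tor\varphi_\lambda(-x,p)\,\varphi_\lambda(x,p)\,\Delta^2dx.
\]
This function is holomorphic for $|p|<s^N$, and $G(0)=(J_\lambda,J_\lambda)_\Delta>0$. By Proposition \ref{prop:uniq}, the conditions on $v_\lambda$ mean that $v_\lambda=a(p)\varphi_\lambda$ with $a\in\Rea[[p]]$, $a(0)>0$ and $a^2G=1$. The only solution is $a=G^{-1/2}$, which is holomorphic near $p=0$. After decreasing $p_0$, the assertion follows from (1).
\end{proof}

\begin{rmk}
Lemma \ref{lem:den} fails without the restriction to dominant weights. For example, let $N=2$ and $\beta\in\Zint_{>0}$. The weight $\mu=-\lambda-\beta\alpha_1$ lies in $\lambda-Q_+$ and satisfies $h_k(\mu)=h_k(\lambda)$ for $k=1,2$. The recursion of Harish-Chandra type has a zero denominator there, whereas \eqref{rec} takes the coefficient from the dominant weight $-\mu$.
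\end{rmk}

\section{Relationship with the perturbation in the $L^2$-space} \label{sec:L2}

Let $\beta>0$. We first recall the $L^2$-theory of \cite[sections 2 and 3]{KT}. The argument in the next paragraph is essentially the one given there. It holds for any reduced root system with positive coupling constants, with the Jacobi polynomials of Heckman and Opdam as the $J_\lambda$.

The $J_\lambda$ form an orthogonal basis of $L^2(\Tor,\Delta^2dx)^W$ (\cite{Hec}), and they are eigenfunctions of $T(0)$ with real eigenvalues tending to $+\infty$. Hence $T(0)$ is essentially self-adjoint on $\cA$, and its closure has a compact resolvent. By \eqref{wp}, $U(p):=T(p)-T(0)$ is a bounded multiplication operator, holomorphic in $|p|<1$ and symmetric for real $p$. So for $-1<p<1$ the closure $\tilde T(p)$ of $T(p)|_{\cA}$ is self-adjoint, has a compact resolvent, and has a domain independent of $p$. Such a holomorphic family has an orthonormal basis of eigenvectors which, together with their eigenvalues, are real-analytic in $p\in(-1,1)$ (\cite[Theorem VII.3.9]{Kat}). By the min-max principle, the $n$-th eigenvalues of $\tilde T(p)$ and $\tilde T(0)$ differ by at most $\|U(p)\|$.

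Let $E$ be an eigenvalue of $\tilde T(0)$ and $\Lambda=\{\lambda\in P_+\mid T(0)J_\lambda=EJ_\lambda\}$. Let $\mathcal{V}(p)$ be the sum of the eigenspaces of $\tilde T(p)$ whose eigenvalues are within $\|U(p)\|$ of $E$. Its dimension is $|\Lambda|$ as long as $2\|U(p)\|$ is less than the distance from $E$ to the other eigenvalues of $\tilde T(0)$. In the $A_{N-1}$ case, the holomorphy of the elements of $\mathcal{V}(p)$ is the main technical step of \cite{KT}. It is now a consequence of Theorem \ref{main}.

\begin{prop}
For small real $p$, the functions $v_\lambda(\cdot,p)$ $(\lambda\in\Lambda)$ are eigenvectors of $\tilde T(p)$ and form a basis of $\mathcal{V}(p)$.
\end{prop}
\begin{proof}
By Theorem \ref{main} and \eqref{TH}, we have $T(0)v_\lambda=(E_\lambda(p)-U(p))v_\lambda$, where $E_\lambda(p)$ is holomorphic and $E_\lambda(0)=E$. Write $v_\lambda=\sum_nv_{\lambda,n}p^n$ with $v_{\lambda,n}\in\cA$. The series $\sum_n(T(0)v_{\lambda,n})p^n$ is the Taylor series of the holomorphic function $(E_\lambda(p)-U(p))v_\lambda$. Thus both series converge uniformly on $\Tor$ for small $p$. It follows that $v_\lambda$ lies in the domain of the closure, and $\tilde T(p)v_\lambda=E_\lambda(p)v_\lambda$. As $p\to0$ we have $E_\lambda(p)\to E$ and $v_\lambda\to\tilde J_\lambda$. For small $p$ these $|\Lambda|$ functions therefore lie in $\mathcal{V}(p)$ and are linearly independent.
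\end{proof}

\appendix
\section{Special functions}

Here we match our notation with that of \cite{KT}. By Jacobi's product formula, the odd theta function $\theta(x/2\pi)$ used there is a constant multiple of
\[
\vartheta(x):=\sin(x/2)\prod_{n\geq1}(1-p^ne^{\sqrt{-1}x})(1-p^ne^{-\sqrt{-1}x}).
\]
Hence our $\Theta$ equals $\prod_{i<j}\theta((x_i-x_j)/2\pi)$ up to a factor independent of $x$, and $\Delta^{-1}\Theta^\beta$ is locally a constant multiple of $g^\beta$. Since $\partial/\partial x_j=\sqrt{-1}D_j$, the operator $\hat{\mathcal{H}}_k$ of \cite{KT} is $(\sqrt{-1})^kL_k$. Its conjugate by $\Delta^{-1}\Theta^\beta$ is the operator $H^{(k)}(p)$ of \eqref{Hk}.

The Weierstrass function is given by the classical formula
\begin{equation}
\label{wp}
\wp(x)=-(\log\vartheta)''(x)+c(p)
=\frac{1}{4\sin^2(x/2)}-2\sum_{n\geq1}\frac{np^n\cos nx}{1-p^n}+c(p),
\end{equation}
where $c(p)=-\frac1{12}+2\sum_{n\geq1}np^n/(1-p^n)$. Let $\nabla$ be the gradient in $x$. The operator $\sum_j\partial/\partial x_j$ annihilates $\Theta$, and on the functions which it annihilates \eqref{Lk} gives
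\begin{align*}
-L_2&=-\frac12\nabla^2-\beta\,\nabla\log\Theta\cdot\nabla-\frac{\beta^2}{2}\,\frac{\nabla^2\Theta}{\Theta}\\
&=\Theta^{-\beta}\Bigl(-\frac12\nabla^2-\frac{\beta(\beta-1)}{2}\,(\nabla^2\log\Theta)\Bigr)\Theta^{\beta}.
\end{align*}
Since $\nabla^2\log\Theta=2\sum_{i<j}(\log\vartheta)''(x_i-x_j)$, on these functions we obtain
\begin{equation}
\label{TH}
T(p)=H^{(2)}(p)+\binom N2\beta(\beta-1)\,c(p).
\end{equation}

\begin{thebibliography}{99}

\bibitem{HL} M. Halln\"as and E. Langmann, \emph{Elliptic integrable systems and special functions}, arXiv:2408.05821.

\bibitem{Has} K. Hasegawa, \emph{Ruijsenaars' commuting difference operators as commuting transfer matrices}, Commun. Math. Phys. \textbf{187} (1997), 289--325; arXiv:q-alg/9512029.

\bibitem{Hec} G. J. Heckman, \emph{Root systems and hypergeometric functions II}, Compositio Math. \textbf{64} (1987), 353--373.

\bibitem{Kat} T. Kato, \emph{Perturbation theory for linear operators}, second edition, Springer, 1976.

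\bibitem{KT} Y. Komori and K. Takemura, \emph{The perturbation of the quantum Calogero-Moser-Sutherland system and related results}, Commun. Math. Phys. \textbf{227} (2002), 93--118; arXiv:math/0009244, whose numbering we follow.

\bibitem{Lang} E. Langmann, \emph{Explicit solution of the (quantum) elliptic Calogero-Sutherland model}, Ann. Henri Poincar\'e \textbf{15} (2014), 755--791; arXiv:math-ph/0401029.

\bibitem{LNS} E. Langmann, M. Noumi and J. Shiraishi, \emph{Construction of eigenfunctions for the elliptic Ruijsenaars difference operators}, Commun. Math. Phys. \textbf{391} (2022), 901--950; arXiv:2012.05664.

\bibitem{OP} M. A. Olshanetsky and A. M. Perelomov, \emph{Quantum integrable systems related to Lie algebras}, Phys. Rep. \textbf{94} (1983), 313--404.

\bibitem{Su} B. Sutherland, \emph{Exact results for a quantum many-body problem in one dimension II}, Phys. Rev. A \textbf{5} (1972), 1372--1376.

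\bibitem{Tak} K. Takemura, \emph{The Heun equation and the Calogero-Moser-Sutherland system II: perturbation and algebraic solution}, arXiv:math/0112179.

\end{thebibliography}

\end{document}
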